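\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=29mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cP}{\mathcal P}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\title[Quadratic Placement of Progressions]{Quadratic Placement in
Prescribed-Difference Packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
To pack a family of finite sets of integers is to translate them so that
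they become pairwise disjoint. Let $m(n)$ be the length of the shortest
interval that holds a packing of the progressions
$\{d,2d,\ldots,\lfloor n/d\rfloor d\}$, $d\le n$, and let $M(n)$ be the
corresponding length for $\{d,2d,\ldots,nd\}$, $d\le n$. We give a short
proof of the theorems of Hou, Liu and Zhao on these quantities, which
settled conjectures of Alon, D\k{e}bski, Grytczuk and Przyby\l{}o.

The new ingredient is an explicit placement. Within a bounded set of
evenly spaced primes, the progression with difference $p$ is centred near
$\kappa p^2$ for one half-integer $\kappa$. The progressions for $p$ and
$q$ then overlap only between two consecutive multiples of $pq$. Apart
from this we need only the pigeonhole principle, the Chinese remainder
theorem and the prime number theorem.

We obtain $m(n)\sim4n^{3/2}/(3\log n)$, the asymptotic $n^3/(6\log n)$
for the prime-difference part of the second family, and
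$M(n)\ge(19/108-o(1))n^3/\log n$. Each is a case of an estimate that is
uniform in the range of admissible differences.
\end{abstract}
\maketitle

\section{Introduction}

Let $[N]=\{1,\ldots,N\}$. The \emph{packing length} of a finite family of
finite subsets of $\Z$ is the least $N$ such that $[N]$ contains pairwise
disjoint translates of all its members. Alon, D\k{e}bski, Grytczuk and
Przyby\l{}o~\cite{ADGP} studied this quantity for the progressions
\[
 A_d=\{d,2d,\ldots,\floor{n/d}d\},\qquad B_d=\{d,2d,\ldots,nd\}.
\]
For $D\subseteq[n]$, the packing lengths of $(A_d)_{d\in D}$ and
$(B_d)_{d\in D}$ are denoted by $m_D(n)$ and $M_D(n)$. The subscript
$[k]$ is shortened to $k$, and the subscript $[n]$ is omitted. The set of
primes up to $x$ is $\cP(x)$, and its size is $\pi(x)$. The questions go
back to Cipra's barricade puzzle and Johnson's perfect rhythmic tilings;
see~\cite{ADGP} for this history.

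We begin with the bounded-diameter family $(A_d)$. Alon et
al.~\cite{ADGP} placed $m(n)$ between $4/3-o(1)$ and $5/3+o(1)$ times
$n^{3/2}/\log n$, and they found the asymptotic of $m_k(n)$ for
$k=o(\sqrt n)$. They expected their lower bounds to be sharp.

\begin{conjecture}[Alon et al.~\cite{ADGP}]\label{conj:bounded}
Both $m(n)$ and $m_{\cP(\sqrt n)}(n)$ are asymptotic to
$4n^{3/2}/(3\log n)$. For $k<\sqrt n$ of order $\sqrt n$, the length
$m_k(n)$ is asymptotic to $(1-k^2/(3n))kn/\log k$.
\end{conjecture}

Hou, Liu and Zhao~\cite{HLZ} proved this conjecture. We reprove their
theorem in a form that covers all ranges of $k$ with one argument.

\begin{theorem}\label{thm:bounded}
Put $x=\min\{k,\sqrt n\}$. As $k\to\infty$, uniformly in $n\ge k$,
\[
 m_k(n)\sim m_{\cP(x)}(n)\sim
 \left(1-\frac{x^2}{3n}\right)\frac{nx}{\log x}.
\]
\end{theorem}

\begin{corollary}[Hou--Liu--Zhao~\cite{HLZ}]\label{cor:bounded}
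Let $n\to\infty$. The lengths $m(n)$, $m_{\cP(\sqrt n)}(n)$ and,
uniformly for $\sqrt n\le k\le n$, $m_k(n)$ are all asymptotic to
$4n^{3/2}/(3\log n)$. If $0<c<1$ is fixed, then
$m_k(n)=(1-k^2/(3n)+o(1))kn/\log k$ uniformly for
$c\sqrt n\le k<\sqrt n$.
\end{corollary}

For the equal-cardinality family $(B_d)$, the bounds of~\cite{ADGP} put
$M(n)$ between $1/6-o(1)$ and $0.526+o(1)$ times $n^3/\log n$. Here too
the lower bounds, which use only prime differences, were expected to be
sharp.

\begin{conjecture}[Alon et al.~\cite{ADGP}]\label{conj:equal}
Both $M(n)$ and $M_{\cP(n)}(n)$ are asymptotic to $n^3/(6\log n)$. For
$k<n$ with $k\to\infty$, the length $M_k(n)$ is asymptotic to
$(nk^2/2-k^3/3)/\log k$.
\end{conjecture}

Hou et al.~\cite{HLZ} showed that the prediction is right for prime
differences and too small for $M(n)$ and $M_k(n)$. Again we prove a
uniform version. The regime of fixed $n$ and large $k$ is of a different
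nature and was settled by Mao, Wang, Wei and Yang~\cite{MWWY}.

\begin{theorem}\label{thm:equal}
Put $w=\min\{k/2,n/3\}$. As $k\to\infty$, uniformly in $n\ge k$,
\begin{align}
 M_{\cP(k)}(n)&\sim\frac1{\log k}
 \left(\frac{nk^2}2-\frac{k^3}3\right),\label{eq:equal-prime}\\
 M_k(n)&\ge\frac1{\log k}\left(\frac{nk^2}2-\frac{k^3}3
 +\frac{nw^2}4-\frac{w^3}2-o(nk^2)\right).\label{eq:equal-all}
\end{align}
\end{theorem}

\begin{corollary}[Hou--Liu--Zhao~\cite{HLZ}]\label{cor:equal}
We have $M_{\cP(n)}(n)\sim n^3/(6\log n)$ and
$M(n)\ge(19/108-o(1))n^3/\log n$. For $k\to\infty$ with $k=o(n)$, we have
$M_k(n)\ge(9/16-o(1))nk^2/\log k$. For $k\le n$ with
$k/n\to\lambda\in(0,1]$, and with $\alpha=\min\{\lambda/2,1/3\}$,
\[
 M_k(n)\ge\left(\frac{\lambda^2}2-\frac{\lambda^3}3
 +\frac{\alpha^2}4-\frac{\alpha^3}2-o(1)\right)\frac{n^3}{\log n}.
\]
\end{corollary}

The difficulty lies in the upper bounds. Disjoint progressions with prime
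differences $p$ and $q$ can overlap along at most about $pq$ integers. A
sharp packing must nearly attain this limit for most neighbouring pairs,
and then each progression may overlap many others. The proof
in~\cite{HLZ} fixes the positions first and chooses the residue classes
one after another. Each choice relies on Banaszczyk's transference
theorem~\cite{Banaszczyk}. It also requires tuples of primes whose modular
inverses satisfy no short linear relation, and these come from a counting
argument and a random matching.

We fix the residue classes first and choose the positions by a formula.
Suppose that the progression for each prime $p$ consists of multiples of
$p$, so that a collision between $p$ and $q$ must be a multiple of $pq$.
Centre this progression near $\kappa p^2$, where $\kappa\in\frac12+\Z$.
For nearby $p$ and $q$, the overlap is then centred near
$\kappa(p^2+q^2)/2\approx\kappa pq$, halfway between two multiples of
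$pq$. This holds for all pairs at once, and $\kappa$ remains free to
adjust the size of the overlaps. The primes need only be evenly spaced.
The multiples $2p,3p,\ldots$ in the bounded-diameter problem require
further classes modulo $p$, and the pigeonhole principle supplies a
positive proportion of all classes. With so many available, no estimate
for smooth numbers is needed either.

The other ingredients come from earlier work and are proved here in full.
The lower bound by the Chinese remainder theorem and the devices for
packing negligible differences are from~\cite{ADGP}. The grouping of
nearby primes into tuples, the extension of the lower bound to compatible
composite differences, and the parity argument for
\eqref{eq:equal-all} are from~\cite{HLZ}. Classes modulo $p$ that are
small multiples of $q$ are used in~\cite{ADGP} for pairs of primes and
in~\cite{HLZ} for tuples. We count them by the standard size bound for
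Bohr sets~\cite[Section~4.4]{TaoVu}.

Section~\ref{sec:prelim} contains the lemmas, including the construction.
Theorem~\ref{thm:bounded} is proved in Section~\ref{sec:bounded} and
Theorem~\ref{thm:equal} in Section~\ref{sec:equal}.

\section{Notation and preliminaries}\label{sec:prelim}

The letters $p,q$ are reserved for primes, $\log$ is the natural
logarithm, and $\norm t$ is the distance from $t\in\mathbb R$ to the
nearest integer. Packing length does not increase when a set is replaced
by a subset. It is also subadditive, since two packings can be laid side
by side. We use the prime number theorem, together with its consequences
by partial summation, in the form
\begin{equation}\label{eq:pnt}
 \sum_{p\le x}p^j\sim\frac{x^{j+1}}{(j+1)\log x}
 \qquad(x\to\infty,\ j=0,1,2);
\end{equation}
see~\cite{MV}. All our lower bounds come from the first lemma.

\begin{lemma}[{after Alon et al.~\cite{ADGP} and Hou et al.~\cite{HLZ}}]
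\label{lem:lower}
Let $D\subset\N$ be finite and nonempty, and let
$S_d=\{u_d+jd:0\le j<t_d\}$, $d\in D$, be pairwise disjoint subsets of
$[N]$, where the $t_d\ge\max D$ are integers. If
$u_d\equiv u_e\pmod{\gcd(d,e)}$ for all $d,e\in D$, then
\[
 N\ge\sum_{d\in D}d(t_d-d).
\]
\end{lemma}

\begin{proof}
Suppose that $u_d<u_e$. By the Chinese remainder theorem, some $z=u_e+je$
with $0\le j<d$ is congruent to $u_d$ modulo $d$. As $d\le t_e$, we have
$z\in S_e$, so $z\notin S_d$. Since $z>u_d$, this forces $z\ge u_d+t_dd$.
Hence
\[
 u_e-u_d\ge t_dd-de.
\]
List $D$ as $d_1,\ldots,d_r$ in increasing order of $u_d$, and put
$d_{r+1}=d_1$. The last progression gives
$N-u_{d_r}\ge t_{d_r}d_r-d_r\ge t_{d_r}d_r-d_rd_{r+1}$. Adding the
inequalities for consecutive pairs, we get
$N\ge\sum_dt_dd-\sum_{i=1}^rd_id_{i+1}$. The last sum is at most
$\sum_dd^2$ by the Cauchy--Schwarz inequality.
\end{proof}

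Let $L\ge4$ be an integer. An \emph{$L$-block} is a set of $L$ primes, any
two of which differ by at least $(b-a)/L$. Here and below, $a$ and $b$ are
the least and the greatest prime of the block in question.

\begin{lemma}\label{lem:blocks}
Fix $L\ge4$. For all large $x$, after removing fewer than $L^2$ primes,
$\cP(x)$ can be partitioned into $L$-blocks with $b-a\le x/L$.
\end{lemma}

\begin{proof}
Let $p_j$ be the $j$th prime. By \eqref{eq:pnt}, $\pi(vx)/\pi(x)\to v$ for
each $v\in[0,1]$, and the convergence is uniform by monotonicity. Taking
$v=p_j/x$ gives $p_j/x=j/\pi(x)+o(1)$ uniformly for $j\le\pi(x)$.

Put $r=\floor{\pi(x)/L^2}$. Cut the indices $1,\ldots,L^2r$ into $L$ runs
of length $Lr$, and split each run into its residue classes modulo $r$.
This partitions the first $L^2r$ primes into sets
$\{p_j,p_{j+r},\ldots,p_{j+(L-1)r}\}$. In each set, all $L-1$ gaps equal
$(1+o(1))x/L^2$, and so $b-a=(1-1/L+o(1))x/L$. For large $x$, therefore,
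$b-a\le x/L$ and every gap is at least $(b-a)/L$.
\end{proof}

The next lemma gives the upper bounds in both models.

\begin{lemma}\label{lem:main}
Let $Q$ be an $L$-block and let $T\ge b$ be an integer. For each $p\in Q$
take $\ceil{p/L^{L-1}}$ copies of $\{p,2p,\ldots,Tp\}$. The resulting
family has packing length at most
\begin{equation}\label{eq:block-length}
 Lb(T-a)+5bT.
\end{equation}
\end{lemma}

\begin{proof}
We first choose an interval for each prime. Put $h=(b-a)/L$ and
$\theta=1/2-2/L\ge0$. Let $\kappa$ be the least element of $\frac12+\Z$
such that
\[
 T/2\le\kappa h+\theta a.
\]
Then $\kappa>0$, and minimality gives $2\kappa h<T-a+4a/L+2h$. For
$p\in Q$ define
\[
 J_p=\Z\cap\bigl(\kappa p^2-Tp/2,\ \kappa p^2+Tp/2\bigr].
\]
This set consists of $Tp$ consecutive integers, so each residue class
modulo $p$ meets it in a translate of $\{p,2p,\ldots,Tp\}$. All the $J_p$
lie in $(\kappa a^2-Tb/2,\kappa b^2+Tb/2]$, a half-open interval of length
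\[
 \kappa(b^2-a^2)+Tb\le2\kappa hLb+Tb
 \le b\bigl(L(T-a)+2a+2b+T\bigr)\le Lb(T-a)+5bT.
\]

Let $p<q$ belong to $Q$ and let $z\in J_p\cap J_q$. Since $q-p\ge h$,
\begin{align*}
 z/p&\le\kappa p+T/2\le\kappa(p+h)+\theta a\le(\kappa+\theta)q,\\
 z/q&\ge\kappa q-T/2\ge\kappa(q-h)-\theta a\ge(\kappa-\theta)p.
\end{align*}
Thus $z/(pq)$ is within $\theta$ of the half-integer $\kappa$, and
consequently
\begin{equation}\label{eq:far}
 \norm*{\frac z{pq}}\ge\frac2L\qquad(z\in J_p\cap J_q).
\end{equation}

We now choose the residue classes. For each pair of distinct $p,q\in Q$,
fix integers $c_{pq},c_{qp}$ with $1/(pq)=c_{pq}/p+c_{qp}/q$. Let
\[
 R_p=\bigl\{z\in\Z:\norm{c_{pq}z/p}<1/L
 \text{ for all }q\in Q\setminus\{p\}\bigr\}.
\]
This is a union of residue classes modulo $p$, and we claim that it
contains at least $p/L^{L-1}$ of them. Divide $[0,1)^{L-1}$ into $L^{L-1}$
half-open cubes of side $1/L$. For at least $p/L^{L-1}$ classes
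$z\in\Z/p\Z$, the points $(c_{pq}z/p\bmod1)_{q\ne p}$ fall in the same
cube. Subtracting one of these classes from each of them proves the claim.

If $p\ne q$ and $z\in R_p\cap R_q$, then
$\norm{z/(pq)}\le\norm{c_{pq}z/p}+\norm{c_{qp}z/q}<2/L$. By
\eqref{eq:far}, the sets $J_p\cap R_p$, $p\in Q$, are pairwise disjoint.
Each $J_p\cap R_p$ contains $\ceil{p/L^{L-1}}$ disjoint translates of
$\{p,2p,\ldots,Tp\}$, which completes the packing.
\end{proof}

\section{The bounded-diameter model}\label{sec:bounded}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Note that $x^2\le n$ and $x\ge\sqrt k\to\infty$. Every $o(1)$ below tends
to zero with $1/x$, uniformly in $n$. By \eqref{eq:pnt},
\[
 F:=\sum_{p\le x}(n-p^2)
 =\left(1-\frac{x^2}{3n}+o(1)\right)\frac{nx}{\log x},
\]
so $F\ge(2/3-o(1))n\pi(x)$. Lemma~\ref{lem:lower} applies to any packing
of $(A_p)_{p\le x}$, with $t_p=\floor{n/p}\ge\floor x$. It gives
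\begin{equation}\label{eq:bounded-lower}
 m_k(n)\ge m_{\cP(x)}(n)\ge F-x\pi(x)=F-o(n\pi(x)).
\end{equation}

For the upper bound, fix $L\ge4$ and put $\delta=L^{-1/2}\le1/2$. Take the
blocks of Lemma~\ref{lem:blocks} and keep those with $a\ge\delta x$. Call
their members \emph{good} and the other primes up to $x$ \emph{bad}. A
discarded block has $b\le\delta x+\delta^2x\le2\delta x$, so the number of
bad primes is at most $\pi(2\delta x)+L^2=(2\delta+o(1))\pi(x)$.

Put $X=x^{7/6}$. We assign each $d\in[k]$ to the first of the following
four classes that applies to it, and we pack the classes separately.

\smallskip
\emph{Class 1: $d\le X$ and $d$ has a good prime factor.}
Consider a retained block $Q$ and put $T=\floor{n/a}$. Then $T\ge b$,
because $ab\le n$. For large $x$, a prime $p\in Q$ has at most
$x^{1/6}/\delta\le p/L^{L-1}$ multiples $d\le X$, and each satisfies
$A_d\subseteq\{p,2p,\ldots,Tp\}$. So Lemma~\ref{lem:main} packs all these
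$A_d$, for all $p\in Q$, in length \eqref{eq:block-length}.

From $b-a\le\delta^2x\le\delta a$ we get $bT\le(1+\delta)n$ and
$p^2-ab\le b(b-a)\le\delta n$ for $p\in Q$. Hence
$b(T-a)\le n-p^2+2\delta n$ for each $p\in Q$, and
$5bT/L\le5\delta^2(1+\delta)n\le4\delta n$. The length
\eqref{eq:block-length} is therefore at most
$\sum_{p\in Q}(n-p^2+6\delta n)$. As the terms of $F$ are nonnegative, the
whole class has packing length at most $F+6\delta n\pi(x)$.

\smallskip
\emph{Class 2: $d\le X$ and $d$ has no prime factor exceeding $x$.}
All prime factors of such a $d$ are bad. Put $y=x^{1/3}$, and give each
$d\le y$ its own interval of length $n$. For $d>y$, let $e(d)$ be the
least divisor of $d$ exceeding $y$. Either $e(d)$ is a bad prime, or it is
a product of two smaller divisors of $d$ and hence at most $y^2$.

Suppose that $\nu_e$ members of the class have $e(d)=e$. Each of them
satisfies $A_d\subseteq A_e$, and $[n]$ contains the $e$ disjoint
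translates $A_e-j$, $0\le j<e$. They can thus be packed in length
$n\ceil{\nu_e/e}\le n(\nu_e/y+1)$. Summing over the values $e$ that occur
shows that the class has packing length at most
\[
 n\bigl(y+X/y+y^2+(2\delta+o(1))\pi(x)\bigr)=(2\delta+o(1))n\pi(x).
\]

The last two classes are empty when $x=k$, so in treating them we may
assume that $x=\sqrt n$.

\smallskip
\emph{Class 3: $d\le X$ and $d$ has a prime factor $p>x$.}
Write $d=jp$, where $j\le x^{1/6}$. For fixed $j$, the sets
$A_{jp}\subseteq A_p$ are already pairwise disjoint in $[n]$, since two
distinct primes exceeding $\sqrt n$ have no common multiple in $[n]$. This
class has packing length at most $nx^{1/6}$.

\smallskip
\emph{Class 4: $d>X$.}
Place these sets one at a time. Each has at most $n/X=x^{5/6}$ elements,
and together they have at most $n(1+\log n)$. At every step, at most
$W=x^{5/6}n(1+\log n)$ shifts cause a collision, so one of the shifts
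$0,1,\ldots,\floor W$ is available. This class has packing length at most
$n+W=O(nx^{5/6}\log x)$.

\smallskip
Classes 3 and 4 contribute $o(n\pi(x))$. Altogether,
\[
 m_k(n)\le F+(8\delta+o(1))n\pi(x).
\]
Since $\delta$ can be taken arbitrarily small, this and
\eqref{eq:bounded-lower} prove the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bounded}]
If $k\ge\sqrt n$, then $x=\sqrt n$ and the main term in
Theorem~\ref{thm:bounded} equals $4n^{3/2}/(3\log n)$. If
$c\sqrt n\le k<\sqrt n$, then $x=k$. In both ranges $k\ge c\sqrt n\to\infty$,
so the estimates are uniform.
\end{proof}

\section{The equal-cardinality model}\label{sec:equal}

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
Write $f(d)=d(n-d)$. By \eqref{eq:pnt}, uniformly in $n\ge k$,
\[
 G:=\sum_{p\le k}f(p)
 =\frac1{\log k}\left(\frac{nk^2}2-\frac{k^3}3+o(nk^2)\right),
\]
so $G\ge(1/6-o(1))nk\pi(k)$. Lemma~\ref{lem:lower} with $t_p=n$ gives
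$M_{\cP(k)}(n)\ge G$.

Conversely, fix $L\ge4$ and apply Lemma~\ref{lem:blocks} with $x=k$. Pack
each block $Q$ by Lemma~\ref{lem:main} with $T=n$, using one copy for each
prime. For $p\in Q$,
\[
 b(n-a)-f(p)=(b-p)(n-a)+p(p-a)\le n(b-a)\le nk/L.
\]
The length \eqref{eq:block-length} is therefore at most
$\sum_{p\in Q}(f(p)+6nk/L)$. Each removed prime needs length at most $nk$.
Hence
\[
 M_{\cP(k)}(n)\le G+6nk\pi(k)/L+L^2nk=G+(6/L+o(1))nk\pi(k).
\]
As $L$ is arbitrary, \eqref{eq:equal-prime} follows.

For \eqref{eq:equal-all} we use the parity argument of~\cite{HLZ}. Take a
packing of $(B_d)_{d\le k}$ in $[N]$, and let $u_d$ be the first term of
the translate of $B_d$. For $i\in\{0,1\}$, form $D_i\subseteq[k]$ from the
odd primes up to $k$ by replacing $p$ with $2p$ whenever $p\le w$ and
$u_{2p}\equiv i\pmod2$. Two distinct members $d,e$ of $D_i$ are either
coprime, or have greatest common divisor $2$ and satisfy
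$u_d\equiv u_e\pmod2$. Lemma~\ref{lem:lower} thus gives
$N\ge\sum_{d\in D_i}f(d)$ for both values of $i$.

Every odd prime $p\le w$ is doubled in exactly one of $D_0$ and $D_1$, and
$f(2p)-f(p)=np-3p^2$. Averaging the two bounds yields
\[
 N\ge G-f(2)+\frac12\sum_{2<p\le w}(np-3p^2).
\]
Since $k/3\le w\le k/2$, the last term equals
$(nw^2/4-w^3/2+o(nk^2))/\log k$ by \eqref{eq:pnt}. Also $f(2)=O(n)$, and
\eqref{eq:equal-all} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equal}]
The asymptotic for $M_{\cP(n)}(n)$ is \eqref{eq:equal-prime} with $k=n$.
The lower bounds are cases of \eqref{eq:equal-all}. If $k=o(n)$, then
eventually $w=k/2$ and the cubic terms are $o(nk^2)$, which leaves the
coefficient $1/2+1/16=9/16$. If $k/n\to\lambda\in(0,1]$, then
$w/n\to\alpha$ and $\log k\sim\log n$, which gives the displayed bound.
For $k=n$ its coefficient is $1/2-1/3+1/36-1/54=19/108$.
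\end{proof}

Like~\cite{HLZ}, this paper leaves the leading constant of $M(n)$ open.
The treatment of multiples in Section~\ref{sec:bounded} rests on the
inclusion $A_{jp}\subseteq A_p$, which fails for the sets $B_d$.

\section*{Declaration on the use of AI}
An AI system found the construction in Lemma~\ref{lem:main} and wrote this
paper.

\begin{thebibliography}{9}

\bibitem{ADGP}
N.~Alon, M.~D\k{e}bski, J.~Grytczuk and J.~Przyby\l{}o,
\emph{Packing arithmetic progressions}, arXiv:2603.02786, 2026.

\bibitem{Banaszczyk}
W.~Banaszczyk, \emph{New bounds in some transference theorems in the
geometry of numbers}, Math. Ann. \textbf{296} (1993), 625--635.

\bibitem{HLZ}
J.~Hou, S.~Liu and H.~Zhao, \emph{Simultaneous residue-class selection in
prescribed-difference packings}, arXiv:2609.07487, 2026.

\bibitem{MWWY}
Y.~Mao, Z.~Wang, M.~Wei and G.~Yang, \emph{Solution to a conjecture of
Alon, D\k{e}bski, Grytczuk and Przyby\l{}o on fixed-cardinality arithmetic
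progressions}, arXiv:2607.06113, 2026.

\bibitem{MV}
H.~L.~Montgomery and R.~C.~Vaughan, \emph{Multiplicative Number Theory I:
Classical Theory}, Cambridge University Press, 2007.

\bibitem{TaoVu}
T.~Tao and V.~H.~Vu, \emph{Additive Combinatorics}, Cambridge University
Press, 2006.

\end{thebibliography}
\end{document}
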